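# Tight Impossibilities for Randomized Obviously Strategy-Proof Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study welfare maximization by randomized obviously strategy-proof mechanisms in auctions with $m$ items and $n$ bidders. Ron [SODA'24] proved that deterministic mechanisms cannot beat a $\min\{m,n\}$ approximation for unit-demand or additive bidders. Ron and Schoepflin [AAAI'25] showed that with randomization the optimal ratio lies between $8/7$ and $e$ for unit-demand bidders, and between $8/7$ and $4$ for additive bidders.

We close both gaps: for each class, the optimal ratio tends to $e$ as $m$ and $n$ grow. Thus, although a mechanism may query bidders repeatedly and in any order, in large auctions it guarantees no more than a secretary algorithm.

We also show that for arbitrary monotone valuations the deterministic impossibility survives randomization. With $O(n^2\log n)$ items, no randomized mechanism beats $0.99n$. This gives a lower bound of $\Omega(\min\{n,\sqrt{m/\log m}\})$, which is tight up to a factor of $O(\sqrt{\log m})$.

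## 1 Introduction

A seller with one item can collect sealed bids and charge the second price, or raise a price until one bidder remains. The outcomes agree, but the second format asks less of the bidders. At every moment, the worst result of honest play is at least as good as the best result of deviating. Li [Li17] called mechanisms with this property *obviously strategy-proof* (OSP).

How much welfare does this property cost when there are many items? In a combinatorial auction, each of $n$ bidders has a private monotone valuation $v_i$ over subsets of $m$ items, with $v_i(\emptyset)=0$. The seller wants disjoint bundles $S_1,\dots,S_n$ that maximize $\sum_i v_i(S_i)$. A valuation is *additive* if $v_i(S)=\sum_{j\in S}v_i(\{j\})$, and *unit-demand* if $v_i(S)=\max_{j\in S}v_i(\{j\})$.

Bade and Gonczarowski [BG17] ruled out exact optimization for additive bidders. Ron [Ron24] then proved that for both classes no deterministic OSP mechanism beats $\min\{m,n\}$, the ratio of an ascending auction on the grand bundle. That bound is tight, so the remaining question is how far it extends beyond deterministic mechanisms.

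Ron and Schoepflin [RS25] studied distributions over deterministic OSP mechanisms. They obtained an $e$-approximation for unit-demand bidders (see also [Rei19]) and a $4$-approximation for additive bidders. They proved a lower bound of $8/7$ for both classes and left the exact ratios open.

Larger lower bounds are known in other models. Afshinmehr et al. [AAA+26] prove an $\Omega(\log n/\log\log n)$ bound for randomized OSP mechanisms with single-parameter bidders and downward-closed constraints. The bounds of [DRV22, Qiu26] concern dominant-strategy mechanisms with limited communication.

### Our Results I: Unit-Demand and Additive Bidders

As in [Ron24, RS25], all mechanisms are assumed to satisfy individual rationality and no-negative-transfers. Computation and communication are unrestricted. Our main result raises the lower bound from $8/7$ to $e$.

**Theorem 1.1.** *In an auction with $m$ items and $n$ unit-demand bidders, every randomized OSP mechanism has approximation ratio at least $e-O\big((\log\min\{m,n\})^{-1/5}\big)$. The same holds for additive bidders.*

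In the hard instances, each bidder wants a single item. Incentive constraints are needed only for valuations with at most two valuable items, whose values are integers no larger than $\min\{m,n\}$. The bound passes to every larger class.

**Corollary 1.2.** *The bound of Theorem 1.1 holds for gross substitutes, submodular, fractionally subadditive and subadditive bidders.*

For unit-demand bidders, Theorem 1.1 matches the mechanism of [RS25]. For additive bidders, a direct application of the classical secretary rule [Dyn63, Bru84] improves their ratio of $4$.

**Theorem 1.3.** *For all $m$ and $n$, there is a randomized OSP $e$-approximation for additive bidders.*

Hence, for both classes, the best ratio that can be guaranteed for all $m$ and $n$ is exactly $e$.

### Our Results II: Arbitrary Monotone Valuations

For arbitrary monotone valuations and enough items, selling the grand bundle is essentially optimal even among randomized mechanisms.

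**Theorem 1.4.** *Let $n\ge2$, $0<\varepsilon<1/4$ and $m\ge 2n^2\lceil\log_2(n^3/\varepsilon^2)\rceil$. For arbitrary monotone valuations, every randomized OSP mechanism has approximation ratio at least $(1-4\varepsilon)n$. This holds even in expectation over a known prior with independent bidders.*

Taking $\varepsilon=1/8$ and giving any surplus bidders the zero valuation yields the following.

**Corollary 1.5.** *For arbitrary monotone valuations, every randomized OSP mechanism has approximation ratio $\Omega(\min\{n,\sqrt{m/\log m}\})$.*

The $O(\sqrt m)$-approximation of [DNS12] is OSP, as observed in [RS25], so the corollary is nearly tight. To our knowledge, no polynomial lower bound was known for randomized OSP combinatorial auctions. Our instance modifies one that Marinkovic, Soto and Verdugo [MSV23] used to prove an $\Omega(\sqrt m/\log m)$ bound for online algorithms. The main new step is to show that OSP mechanisms must behave almost like online algorithms.

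### Open Questions

Theorem 1.1 is asymptotic and does not determine the ratio in small auctions. We also do not know whether $e$ is achievable for submodular bidders, or whether the logarithm in Corollary 1.5 is necessary.

### Structure of the Paper

Section 2 gives the model and a lemma shared by both impossibilities. Section 3 proves Theorem 1.4, the simpler application of that lemma. Section 4 proves Theorems 1.3 and 1.1. Two calculations are deferred to Appendix A.

## 2 Preliminaries and Basic Observations

We use the model of [Ron24, Section 2]. A deterministic mechanism is a protocol tree together with a strategy for each bidder. At each internal node one bidder sends a public message, which is without loss of generality [BG17, Ron24]. A valuation profile $v\in V_1\times\dots\times V_n$ determines a path from the root to a leaf, called its *run*. At that leaf bidder $i$ receives $f_i(v)$ and pays $P_i(v)$, so her utility is $U_i(v)=v_i(f_i(v))-P_i(v)$. *Individual rationality* means $U_i\ge0$, and *no-negative-transfers* means $P_i\ge0$.

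Let $T_i(u)\subseteq V_i$ be the set of valuations consistent with the messages of bidder $i$ on the path to node $u$. The run of $v$ visits $u$ if and only if $v_i\in T_i(u)$ for all $i$. These sets shrink along a run, and in each step only the speaker's set changes. We write $T_{-i}(u)=\prod_{k\ne i}T_k(u)$.

### Obviously Strategy-Proof Mechanisms

Valuations $a,b\in T_i(u)$ are *separated* at $u$ if bidder $i$ speaks at $u$ and her strategy assigns them different messages. We use only the following consequence of obvious strategy-proofness [Ron24, Lemma 2.4]. If $a$ and $b$ are separated at $u$, then
$$U_i(a,w)\ge a(f_i(b,w'))-P_i(b,w')\qquad\text{for all }w,w'\in T_{-i}(u).\tag{OSP}$$
In particular, for all $a$, $b$ and $w$,
$$U_i(a,w)\ge a(f_i(b,w))-P_i(b,w).\tag{IC}$$

We append to every leaf a final round in which the bidders announce their valuations one at a time, with no effect on the outcome. This preserves (OSP), and each $T_i$ is now a singleton at the end of every run.

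A pair $(S,q)$ is *possible for $a\in T_i(u)$ at $u$* if $(S,q)=(f_i(a,w'),P_i(a,w'))$ for some $w'\in T_{-i}(u)$. The next lemma abstracts the role of the two-item valuation in the proofs of [Ron24].

**Lemma 2.1.** *Let $u_a$ and $u_b$ be nodes on the runs of $(a,w)$ and $(b,w)$ respectively, with $b\notin T_i(u_a)$ and $a\notin T_i(u_b)$. Suppose $(S,q)$ is possible for $a$ at $u_a$ and $(S',q')$ is possible for $b$ at $u_b$. Then every $c\in V_i$ satisfies*
$$U_i(c,w)\ge\min\{c(S)-q,\ c(S')-q'\}.$$

*Proof.* The two runs split at a common strict ancestor $u$ of $u_a$ and $u_b$, where $a$ and $b$ are separated. If $c\in T_i(u)$, then $c$ is separated at $u$ from $a$ or from $b$. Otherwise, $c$ is separated from $a$ at an ancestor of $u$. At the node in question, $T_{-i}$ contains $w$ and the profiles that witness both possible pairs. Now apply (OSP). ∎

### Randomized Mechanisms

A *randomized OSP mechanism* is a distribution over deterministic OSP mechanisms, each satisfying individual rationality and no-negative-transfers. It is an $\alpha$-approximation if its expected welfare is at least $\mathrm{OPT}/\alpha$ on every profile.

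Suppose that under some finitely supported prior, the welfare $W$ of every such deterministic mechanism satisfies $\mathbb E[W]\le\mathbb E[\mathrm{OPT}]/\alpha$. By averaging, no randomized OSP mechanism has ratio below $\alpha$. Both impossibility proofs therefore construct a prior and analyze a fixed deterministic mechanism.

## 3 An Impossibility for Arbitrary Monotone Valuations

### 3.1 Proof of Theorem 1.4

Set
$$\ell=\lceil\log_2(n^3/\varepsilon^2)\rceil,\qquad \delta=\varepsilon/n^2,\qquad G=\lceil4^{m+1}/\delta\rceil,\qquad R=\lceil G/\varepsilon\rceil .$$
Fix disjoint blocks of items $Z_1,\dots,Z_n$, each of size $2n\ell$. Each bidder $i$ independently draws her valuation from the following distribution $\mu_i$.

1. Choose a uniformly random $Y_i\subseteq Z_i$ of size $n\ell$.
2. A *target* is a set consisting of $Y_i$ and exactly $\ell$ items from every other block. Give each target an independent uniform weight in $\{R+1,\dots,R+G\}$.
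3. The value of a bundle is the largest weight of a target it contains, or zero if it contains none.

Each set $Z_k\setminus Y_k$ can supply $\ell$ distinct items to every other bidder. All bidders can thus receive targets simultaneously, and $\mathrm{OPT}\ge nR$.

Bidder $i$ is *exposed* at the first node $u$ of the run with $\mu_i(T_i(u))<\delta$. This node exists because each valuation has probability at most $1/G<\delta$. Different bidders are exposed at different nodes.

Suppose bidder $i$ has valuation $a$ and is exposed at $u$. Her *offers* are $(\emptyset,0)$ and all pairs $(B,P_i(a,w'))$, where $w'\in T_{-i}(u)$ is in the support of the prior and $B\subseteq f_i(a,w')$ is a target of $a$. Her *forecast* is the set $B$ in an offer $(B,q)$ that maximizes $a(B)-q$, with ties broken by a fixed rule. The forecast depends only on $a$ and $u$. A nonempty forecast is *correct* if her final bundle contains it. An empty forecast is correct if her final value is zero.

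The *leader* is the first bidder to be exposed with a nonempty forecast, if there is one. Bidder $k$ is *compatible* if there is a leader, $k$ is exposed after the leader, and $Y_k$ is disjoint from the leader's forecast.

**Lemma 3.1.** *Each bidder's forecast is incorrect with probability at most $2\delta$.*

**Lemma 3.2.** *The expected number of compatible bidders is at most $\varepsilon$.*

If all forecasts are correct, only the leader and the compatible bidders can have positive value. The expected number of bidders with positive value is therefore at most $1+\varepsilon+n\cdot2n\delta=1+3\varepsilon$. Each has value at most $(1+\varepsilon)R$, so the approximation ratio is at least
$$\frac{n}{(1+\varepsilon)(1+3\varepsilon)}\ge(1-4\varepsilon)n .$$
It remains to prove the two lemmas.

### 3.2 Proof of Lemma 3.1

Fix bidder $i$ and a profile $w$ of the others in the support of the prior. Put $\pi(\emptyset)=0$, and for $B\neq\emptyset$ put
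$$\pi(B)=\inf\{P_i(c,w):c\in V_i,\ B\subseteq f_i(c,w)\}\in[0,\infty].$$
The *score* of $B$ for a valuation $a$ is $a(B)-\pi(B)$. By (IC) and individual rationality, no score exceeds $U_i(a,w)$. We exclude two kinds of valuations.

Call $a$ *disappointed* if, on the run of $(a,w)$, it has an offer $(B,q)$ with $\pi(B)>q+1$. We claim that all disappointed valuations are exposed at the same node. Suppose instead that $a$ and $b$ are exposed at $u_a\ne u_b$, with such offers $(B,q)$ and $(B',q')$. Every run through $u_a$ exposes bidder $i$ at $u_a$, so $b\notin T_i(u_a)$. Likewise $a\notin T_i(u_b)$. Define
$$c(S)=\max\big\{(\lfloor q\rfloor+1)\mathbf 1[B\subseteq S],\ (\lfloor q'\rfloor+1)\mathbf 1[B'\subseteq S]\big\}.$$
Lemma 2.1 gives $U_i(c,w)>0$. Since payments are nonnegative, $c$ receives a superset of $B$ for less than $q+1$, or a superset of $B'$ for less than $q'+1$. This contradicts the choice of the offers. The disappointed valuations thus lie in a single set $T_i(u)$ of probability below $\delta$.

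Call $a$ *tied* if two distinct sets among its targets and $\emptyset$ have finite scores that differ by at most $1$. The function $\pi$ does not depend on $a$. Given $Y_i$, each of the at most $4^m$ pairs therefore causes a tie with probability at most $3/G$. Hence $a$ is tied with probability at most $\delta$.

Suppose $a$ is neither disappointed nor tied. Let $B^*$ be a heaviest target inside $f_i(a,w)$. If there is none, let $B^*=\emptyset$, in which case the payment is zero. Then $(B^*,P_i(a,w))$ is an offer of utility $U_i(a,w)$, and the score of $B^*$ equals $U_i(a,w)$. The offer $(B,q)$ that defines the forecast satisfies
$$U_i(a,w)\ge a(B)-\pi(B)\ge a(B)-q-1\ge U_i(a,w)-1 .$$
Since $a$ is not tied, $B=B^*$ and the forecast is correct. ∎

### 3.3 Proof of Lemma 3.2

Condition on the node $u$ at which the leader is exposed, and on the valuations of all bidders exposed at or before $u$. These data determine the forecasts of those bidders, including the leader's forecast $B$. The only condition they place on a remaining bidder $k$ is $v_k\in T_k(u)$, and $\mu_k(T_k(u))\ge\delta$.

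Since $|B\cap Z_k|=\ell$, a random half of $Z_k$ avoids $B$ with probability at most $2^{-\ell}$. So bidder $k$ is compatible with conditional probability at most $2^{-\ell}/\delta\le\varepsilon/n$. ∎

## 4 Obviously Strategy-Proof Mechanisms for Additive and Unit-Demand Valuations

### 4.1 Proof of Theorem 1.3: An $e$-Approximation for Additive Valuations

Give the bidders independent uniform times in $[0,1]$, and ask for their valuations in that order. For each item, rank the bidders by value, breaking ties by index. Bidders with times below $1/e$ form the *sample*. They receive nothing and pay nothing. The price of an item is its highest value in the sample, or zero if the sample is empty. Each later bidder buys, at these prices, every unsold item for which she outranks the whole sample.

Each bidder speaks once, and her outcome is fixed at that moment. For a bidder outside the sample, the truth yields a most profitable set of unsold items. The mechanism is therefore OSP and individually rational, and its payments are nonnegative.

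Fix an item, and suppose its top-ranked bidder has time $t>1/e$. She receives it if nobody precedes her, or if the best bidder preceding her is in the sample. This has probability at least $1/(et)$. Overall she receives the item with probability at least $\int_{1/e}^1\frac{dt}{et}=\frac1e$. Summing over items proves the theorem. ∎

### 4.2 Impossibility Result: Proof of Theorem 1.1

We place a secretary problem on each item, using geometrically spaced values with an unknown top level. The bidders for the other items conceal who competes for it. We show that once the mechanism has narrowed down what a bidder wants, it has almost always decided whether she wins. We then bound the value of such decisions.

**The prior.** Let $K\ge4$ be an even integer, and set
$$H=K^4,\qquad D=H^2,\qquad n=K^{2H},\qquad m=Kn+1 .$$
For an item $j$ and a *level* $h\in[H]$, the *type* $(j,h)$ is the valuation worth $K^h$ on bundles containing $j$ and zero otherwise. It is both additive and unit-demand.

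Draw independent *caps* $X_1,\dots,X_m\in[H]$ with $\Pr[X_j=x]=\gamma K^{-x}$, where $\gamma\ge1$ is the normalizing constant. Given $X$, the bidders draw independent uniform types from
$$A=\{(j,h):h\le X_j\}.$$

When an item $j$ and the other caps $X_{-j}$ are fixed, we write
$$s=\sum_{j'\ne j}X_{j'},\qquad \lambda=n/s,$$
and use $\Pr_x$ and $\mathbb E_x$ for further conditioning on $X_j=x$. Always $s\ge Kn\ge HD$ and $\lambda\le1/K$. Under $\Pr_x$, the expected number of bidders of any one type is at most $\lambda$. Since $\mathbb E[X_{j'}]\le K/(K-1)\le2$, Jensen's inequality gives $\bar\lambda:=\mathbb E[\lambda]\ge1/(2K)$.

**Exposure and acceptance.** Let $d_i^j(u)$ be the number of types in $A\cap T_i(u)$ whose item is not $j$. Bidder $i$ is *$(j,h)$-hidden* at $u$ if
$$d_i^j(u)\ge D\qquad\text{and}\qquad (j,h')\in T_i(u)\ \text{ for all }h\le h'\le H .$$
This holds at the root and fails at the end of the run. Once it fails, it never holds again.

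A bidder of type $(j,h)$ is *exposed* at the first node $u$ of the run where she is not $(j,h)$-hidden. She *wins* if she receives item $j$. We call her

- *accepted* if some pair $(S,q)$ with $j\in S$ and $q<K^h/2$ is possible for her type at $u$;
- *disappointed* if she is accepted but does not win;
- *marginal* if she wins and pays at least $K^h/2$.

Every winner is accepted or marginal. For types with item $j$, these definitions depend on $X_{-j}$ but not on $X_j$.

**Lemma 4.1.** *For every $X$, the expected total number of disappointed bidders is at most $D$.*

For the next two lemmas, fix $j$ and $X_{-j}$. Let $\Delta_x$ be the expected number of disappointed bidders with item $j$ under $\Pr_x$, and let $\Delta=\frac1H\sum_{x}\Delta_x$.

**Lemma 4.2.** $\displaystyle\frac1H\sum_{x=1}^H\mathbb E_x[\#\text{ marginal bidders of type }(j,x)]\le\frac\lambda K+\frac1{K^2}.$

**Lemma 4.3.** $\displaystyle\frac1H\sum_{x=1}^H\mathbb E_x[\#\text{ accepted bidders of type }(j,x)]\le\lambda\Big(\frac1e+\frac1K\Big)+\frac5{K^2}+2K\Delta.$

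We first derive the theorem from these lemmas. Let $W_j$ be the value of item $j$ to its recipient, so that $W=\sum_jW_j$. Then
$$\mathbb E[W_j\mid X_{-j}]=\gamma\sum_{x=1}^H\sum_{h\le x}K^{h-x}\Pr\nolimits_x[\text{a bidder of type }(j,h)\text{ wins}].$$
For each $x$, the terms with $h<x$ sum to at most $\lambda/(K-1)\le2\lambda/K$. Lemmas 4.2 and 4.3 bound the terms with $h=x$, giving
$$\mathbb E[W_j\mid X_{-j}]\le\gamma H\Big[\lambda\Big(\frac1e+\frac4K\Big)+\frac6{K^2}\Big]+2K\gamma\sum_x\Delta_x .$$
Take expectations and sum over $j$. Since $\gamma\le K^H\Pr[X_j=x]$, Lemma 4.1 bounds the total of the last terms by $2K^{H+1}D\le m\le\gamma Hm\bar\lambda/K$. Also $6/K^2\le12\bar\lambda/K$. Hence
$$\mathbb E[W]\le\gamma Hm\bar\lambda\Big(\frac1e+\frac{17}K\Big).\tag{1}$$

The optimum gives each item to its highest bidder. Under $\Pr_x$, type $(j,x)$ appears with probability at least $p(1-p/2)$, where $p=n/(s+x)$. We have $\lambda(1-\frac1{2K})\le p\le\frac1K$, so this probability is at least $\lambda(1-1/K)$. Thus
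$$\mathbb E[\mathrm{OPT}]\ge\gamma Hm\bar\lambda\Big(1-\frac1K\Big).\tag{2}$$

By (1) and (2), the approximation ratio is at least $e-O(1/K)$. The bound extends to larger auctions by adding worthless items and bidders with the zero valuation. Our construction has $\log m=O(K^4\log K)$. It therefore fits, with $K=\Theta((\log N)^{1/5})$, in any auction with at least $N$ items and $N$ bidders, for large $N$. Theorem 1.1 follows once we prove the three lemmas.

#### 4.2.1 Proof of Lemma 4.1

Fix $X$, a bidder $i$, and the types $w$ of the others. Let $\mathcal B\subseteq A$ be the set of types with which $i$ would be disappointed. It suffices to show $|\mathcal B|\le2(D+H)$, because the expected number of disappointed bidders is then at most $2n(D+H)/m\le4D/K\le D$.

For $a=(j,h)\in\mathcal B$, let $u_a$ be the node where $i$ is exposed on the run of $(a,w)$. Since $a$ does not win and payments are nonnegative, $U_i(a,w)\le0$.

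We first show that $d_i^j(u_a)<D$. Otherwise, some $a'=(j,h')$ with $h'>h$ is separated from $a$ at the parent of $u_a$. As $a$ is accepted, (OSP) gives $U_i(a',w)>K^{h'}-K^h/2$. So against $w$, type $a'$ receives $j$ and pays less than $K^h/2$. By (IC), $U_i(a,w)>0$, a contradiction.

Let $Q(a)$ consist of the types in $A$ that have item $j$ or belong to $T_i(u_a)$. We have just shown that $|Q(a)|\le D+H$.

Next we show that all $a,b\in\mathcal B$ satisfy $b\in Q(a)$ or $a\in Q(b)$. Suppose this fails for $a=(j,h)$ and $b=(j',h')$. Then $j\ne j'$, $b\notin T_i(u_a)$ and $a\notin T_i(u_b)$. Let $c$ value $j$ at $K^h/2$, value $j'$ at $K^{h'}/2$, and value all other items at zero. Take $c$ to be additive or unit-demand according to the domain. In both cases, $c\le(a+b)/2$ on every bundle.

Both $a$ and $b$ are accepted, so Lemma 2.1 gives $U_i(c,w)>0$. Applying (IC) to the deviations from $a$ to $c$ and from $b$ to $c$ gives
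$$U_i(a,w)+U_i(b,w)\ge2U_i(c,w)>0,$$
again a contradiction.

Counting ordered pairs now yields $|\mathcal B|^2\le2|\mathcal B|(D+H)$, as required. ∎

#### 4.2.2 Proof of Lemma 4.2

We use the following calculation, proved in Appendix A.

**Fact 4.4.** *If $g_1,\dots,g_H\in[0,C]$ have average $\bar g$ and $\beta>0$, then*
$$\frac1H\sum_{x=1}^H\sum_{h\le x}e^{-\beta(x-h)}g_h\ge\frac{\bar g}\beta-\frac C{H\beta^2}.$$

Fix a bidder $i$, and let $\mathcal W_h$ be the set of profiles $w$ against which type $(j,h)$ is marginal for her. These sets are disjoint. Indeed, by (IC) all types with item $j$ that win against $w$ pay the same amount, whereas a marginal type $(j,h)$ pays an amount in $[K^h/2,K^h]$.

Put $g_h=\Pr_h[v_{-i}\in\mathcal W_h]$. For $h\le x$, every profile $w$ satisfies
$$\Pr\nolimits_x[v_{-i}=w]\ge\Big(\frac{s+h}{s+x}\Big)^{n}\Pr\nolimits_h[v_{-i}=w]\ge e^{-\lambda(x-h)}\Pr\nolimits_h[v_{-i}=w].$$
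Disjointness then gives $\sum_{h\le x}e^{-\lambda(x-h)}g_h\le1$ for every $x$. By Fact 4.4, $\bar g\le\lambda+1/(H\lambda)$.

Under $\Pr_x$, bidder $i$ is a marginal bidder of type $(j,x)$ with probability $g_x/(s+x)\le g_x/s$. Summing over bidders and averaging over $x$ gives at most $\lambda^2+1/H\le\lambda/K+1/K^2$. ∎

#### 4.2.3 Proof of Lemma 4.3

The bidders have no arrival order, so we define a notion of time separately for each level. Write $d_i=d_i^j$, and say *$h$-hidden* for $(j,h)$-hidden. Let
$$\rho_h(u)=\sum_{i\text{ is }h\text{-hidden at }u}\frac1{d_i(u)+H},\qquad \theta_k=\lambda\Big(1-\frac kK\Big)\quad(0\le k\le K).$$
Let $\sigma_{h,k}$ be the first node of the run with $\rho_h\le\theta_k$. Thus $\sigma_{h,0}$ is the root, and nobody is $h$-hidden at $\sigma_{h,K}$. We need two properties.

**(a)** *If $h\le x$, then $\sigma_{h,k}$ occurs no later than $\sigma_{x,k}$.* Every $h$-hidden bidder is $x$-hidden, so $\rho_h\le\rho_x$.

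**(b)** *Up to and including $\sigma_{h,k}$, we have $\rho_h\ge\theta_k-1/D$.* At the root, $\rho_h=n/(s+H)\ge\lambda-1/D$. Each step changes at most one summand, and each summand is at most $1/D$.

A bidder of type $(j,h)$ *belongs to phase $k\in[K]$* if she is $h$-hidden at $\sigma_{h,k-1}$ but not at $\sigma_{h,k}$. She belongs to exactly one phase. Define
$$z_{h,k}=\mathbb E_h[\#\text{ accepted bidders of type }(j,h)\text{ in phase }k]\in[0,\lambda],$$
and put $z_k=\frac1H\sum_hz_{h,k}$. Our goal is to bound $\sum_kz_k$.

The first claim says that a mechanism that accepts level $h$ when it is the top level must also accept it fairly often when it is not. The second says that earlier acceptances leave less room for later ones.

**Claim 4.5.** *Let $h\le x$ and $\beta_k=\lambda k/K+1/D$. Then*
$$\mathbb E_x[\#\text{ accepted bidders of type }(j,h)\text{ in phase }k]\ge e^{-\beta_k(x-h)}z_{h,k}.$$

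**Claim 4.6.** *Let $J_k$ count the accepted bidders with item $j$, of any level, in phases before $k$. Then*
$$z_{x,k}\le\frac\lambda K\big(1-\mathbb E_x[J_k]\big)+\frac1H+2\Delta_x .$$

Together, the claims give
$$z_{x,k}+\frac\lambda K\sum_{l<k}\sum_{h\le x}e^{-\beta_l(x-h)}z_{h,l}\le\frac\lambda K+\frac1H+2\Delta_x .$$
Average over $x$. By Fact 4.4, phase $l$ contributes to the left side at least
$$\frac\lambda K\Big(\frac{z_l}{\beta_l}-\frac\lambda{H\beta_l^2}\Big)\ge\frac{z_l}{l+K/(\lambda D)}-\frac K{Hl^2}\ge\frac{z_l}l-\frac K{Dl^2}-\frac K{Hl^2},$$
where the last step uses $z_l\le\lambda$. Since $\sum_l l^{-2}<2$ and $D\ge H$, we obtain
$$z_k+\sum_{l<k}\frac{z_l}l\le\frac\lambda K+\frac{5K}H+2\Delta\qquad\text{for all }k\in[K].\tag{3}$$

Up to a change of variables, these are the constraints of the linear program of Buchbinder, Jain and Singh [BJS14] for the secretary problem. Appendix A includes a proof of the bound we need.

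**Fact 4.7.** *If $z_1,\dots,z_K\ge0$ and $z_k+\sum_{l<k}z_l/l\le r$ for all $k$, then $\sum_kz_k\le(K/e+1)r$.*

Applying Fact 4.7 to (3), with $K/e+1\le K$ and $H=K^4$, gives Lemma 4.3. We finish by proving the claims.

*Proof of Claim 4.5.* For a bidder $i$ of type $(j,h)$, her phase and her acceptance are determined by the node $u$ where she is exposed. The count in the claim is therefore a sum of indicators of events
$$E_{i,u}=\{v_i=(j,h)\text{ and the run visits }u\},$$
over a set of pairs $(i,u)$ that does not depend on $X_j$. Fix one such pair. Let $t_{i'}(x)=|A\cap T_{i'}(u)|$ when $X_j=x$. For $x\ge h$,
$$\Pr\nolimits_x[E_{i,u}]=(s+x)^{-n}\prod_{i'\ne i}t_{i'}(x).$$

Always $t_{i'}(x)\ge t_{i'}(h)$. If $i'$ is $h$-hidden at $u$, then $t_{i'}(x)=t_{i'}(h)+x-h\le d_{i'}(u)+H$, and so
$$\frac{t_{i'}(h)}{t_{i'}(x)}=1-\frac{x-h}{t_{i'}(x)}\le\exp\Big(-\frac{x-h}{d_{i'}(u)+H}\Big).$$
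Bidder $i$ herself is not $h$-hidden at $u$, and $\big(\frac{s+h}{s+x}\big)^n\ge e^{-\lambda(x-h)}$. Consequently
$$\Pr\nolimits_x[E_{i,u}]\ge e^{-(\lambda-\rho_h(u))(x-h)}\Pr\nolimits_h[E_{i,u}].$$
The node $u$ occurs no later than $\sigma_{h,k}$, so (b) gives $\lambda-\rho_h(u)\le\beta_k$. Summing over the pairs $(i,u)$ proves the claim. ∎

*Proof of Claim 4.6.* Work under $\Pr_x$, and let $F$ be the event $J_k=0$. Let $C(u)$ count the bidders of type $(j,x)$ that are $x$-hidden at $u$. The number of bidders of type $(j,x)$ in phase $k$ is $C(\sigma_{x,k-1})-C(\sigma_{x,k})$.

Let $\sigma$ be either $\sigma_{x,k-1}$ or $\sigma_{x,k}$, and condition on an event $F\cap\{\sigma=u\}$ of positive probability. The condition $\sigma=u$ says exactly that $v_i\in T_i(u)$ for all $i$. By (a), the path to $u$ contains $\sigma_{h,k-1}$ for every $h\le x$. Hence whether bidder $i$ is counted in $J_k$ depends only on $u$ and her own type.

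The conditional types are therefore independent. Each is uniform on $A\cap T_i(u)$ with some types of item $j$ removed, namely those that would be counted in $J_k$. If $i$ is $x$-hidden at $u$, then $(j,x)$ is not removed, and between $d_i(u)$ and $d_i(u)+H$ types remain. Since $d_i(u)\ge D$ for such bidders,
$$\rho_x(u)\le\mathbb E_x[C(u)\mid F,\ \sigma=u]\le(1+H/D)\,\rho_x(u).$$

We have $\rho_x(\sigma_{x,k-1})\le\theta_{k-1}$, and $\rho_x(\sigma_{x,k})\ge\theta_k-1/D$ by (b). Given $F$, the expected number of bidders of type $(j,x)$ in phase $k$ is thus at most
$$\Big(1+\frac HD\Big)\theta_{k-1}-\theta_k+\frac1D\le\frac\lambda K+\frac{\lambda H+1}D\le\frac\lambda K+\frac1H .$$

Only one bidder can receive $j$, so all but at most one of the accepted bidders with item $j$ are disappointed. Outside $F$, one of those accepted bidders belongs to an earlier phase. The number accepted in phase $k$ is then at most the number disappointed. Therefore
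$$z_{x,k}\le\frac\lambda K\Pr\nolimits_x[F]+\frac1H+\Delta_x .$$
For the same reason, $J_k$ is at most $\mathbf 1[\text{not }F]$ plus the number of disappointed bidders with item $j$. This gives $\Pr_x[F]\le1-\mathbb E_x[J_k]+\Delta_x$. Substituting and using $\lambda/K\le1$ proves the claim. ∎

## A Missing Proofs

### A.1 Proof of Fact 4.4

Since $1-e^{-\beta}\le\beta$, the coefficient of $g_h$ in the double sum satisfies
$$\sum_{x=h}^He^{-\beta(x-h)}\ge\frac{1-e^{-\beta(H-h+1)}}\beta .$$
Moreover, $\sum_hg_he^{-\beta(H-h+1)}\le C/(e^\beta-1)\le C/\beta$. Combining these bounds and dividing by $H$ gives the fact. ∎

### A.2 Proof of Fact 4.7

Let $\varphi(t)=\max\{0,1+\ln(t/K)\}$, a nondecreasing function. The integral $\int_l^K\varphi$ equals $l\ln(K/l)$ when $l\ge K/e$, and equals $K/e$ when $l\le K/e$. In both cases,
$$\varphi(l)+\frac1l\sum_{k=l+1}^K\varphi(k)\ge\varphi(l)+\frac1l\int_l^K\varphi\ge1 .$$
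Multiply the $k$-th constraint by $\varphi(k)$ and add the constraints. Every $z_l$ receives a coefficient of at least $1$, so
$$\sum_lz_l\le r\sum_{k=1}^K\varphi(k)\le r\Big(1+\int_1^K\varphi\Big)\le r\Big(1+\frac Ke\Big).\qquad∎$$
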